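\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\GG}{\mathbb G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\bu}{\bar u}
\newcommand{\tu}{\tilde u}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{^{\mathrm I}}
\newcommand{\II}{^{\mathrm{II}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{\Large\bf Nonlinear stability of nonconservative viscous shocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

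\begin{document}
\maketitle

\begin{abstract}
We prove that spectrally stable viscous shocks of one-dimensional hyperbolic--parabolic systems are nonlinearly orbitally stable, whether or not the system has conservation form. The amplitude is arbitrary, the viscosity may be degenerate, and no entropy is assumed. One argument covers Lax, undercompressive and overcompressive shocks. Without conservation form, an overcompressive shock can have translation as its only neutral mode.

We verify the spectral hypothesis for weak genuinely nonlinear Lax shocks, and so obtain an unconditional stability theorem. It applies to bores in two-layer shallow water and to self-organized hydrodynamics. Finally, we show by an example that the main theorem fails, even for rapidly decreasing perturbations, if multiple characteristic speeds are allowed at the endstates.
\end{abstract}

\tableofcontents

\section{Introduction}

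This paper concerns the long-time stability of shock profiles for systems that are not in conservation form. Such systems describe layered and multiphase flows and collective motion. They have no Rankine--Hugoniot condition of their own \cite{DLM}, and the usual remedy is to admit a discontinuity when it has a viscous profile \cite{Sa,Sc,GMWZ,BCPP}. This presupposes that the profile survives perturbation.

For conservation laws the stability question has a well developed answer. Weak shocks were treated in \cite{MN,Go,Liu,SX}. For shocks of any amplitude, nonlinear stability was reduced to an Evans function condition in \cite{ZH,MaZ,HZ,RZ}. More recently, relative entropy methods have handled nonintegrable perturbations, for weak extreme shocks of general systems \cite{KMV} and for barotropic gas dynamics at any amplitude \cite{MY}. These arguments use conservation form to integrate the perturbation equation, to write the nonlinearity as a derivative, or to form a relative entropy.

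Much less is known for nonconservative systems. The closest result is the theorem of Bianchini and Bressan \cite{BB}, which gives global $BV$ bounds and $L^1$ continuous dependence. It requires identity viscosity and small total variation, hence weak shocks. Gu\`es, M\'etivier, Williams and Zumbrun \cite{GMWZ} allow large Lax or undercompressive shocks and general viscosities. They justify the small viscosity limit on a finite time interval, under an Evans condition which they leave unverified. We know of no general long-time theorem for nonconservative shocks of large amplitude, or for weak ones with a physical viscosity. We prove both here.

The obstacle is the term $v\,\partial_xv$ in the equation for a perturbation $v$. In one dimension its contribution to the energy is not bounded by the dissipation. The obstacle is real: Theorem \ref{counter} shows that such terms can destroy a spectrally stable shock.

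\subsection{Profiles and spectral stability}

Consider the $N\times N$ system
\begin{equation}\label{sys}
u_t+A(u)u_x=B(u)u_{xx}+G(u)(u_x,u_x),\qquad x\in\R,
\end{equation}
with coefficients smooth on an open set $\cU\subset\R^N$, and $G(u)$ symmetric and bilinear. We split $u=(u\I,u\II)\in\R^{N-N'}\times\R^{N'}$, where $1\le N'\le N$, and suppose
\[
A=\begin{pmatrix}A_{11}&A_{12}\\A_{21}&A_{22}\end{pmatrix},\qquad
B=\begin{pmatrix}0&0\\0&b\end{pmatrix},\qquad G=\begin{pmatrix}0\\G\II\end{pmatrix}.
\]
A viscosity $(B(u)u_x)_x$ is a special case. A \emph{profile} is a smooth nonconstant solution $\bu(x-\sigma t)$ with $\bu\to u_\pm\in\cU$ and $\bu'\to0$ at $\pm\infty$. For a matrix, $\re$ denotes the Hermitian part.

\begin{ass}\label{H}
(H1) There is a smooth, symmetric, positive definite $S(u)=\diag(S_1,S_2)$ such that $S_1A_{11}$ is symmetric and $\re(S_2b)>0$. On the closure of the range of $\bu$, the matrix $S_1(A_{11}-\sigma)$ is definite.

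(H2) The eigenvalues $a_j^\pm$ of $A(u_\pm)$ are real and simple. For some $c>0$ and all real $\xi$, the eigenvalues $\lambda$ of $-i\xi A(u_\pm)-\xi^2B(u_\pm)$ satisfy $\re\lambda\le-c\xi^2/(1+\xi^2)$.

(H3) There are real skew-symmetric matrices $K_\pm$ such that
\[
\re\big(S_1A_{12}b^{-1}A_{21}+K_\pm A_{11}\big)>0\quad\text{at }u_\pm .
\]

(H4) The shock is noncharacteristic: $a_j^\pm\ne\sigma$ for all $j$.
\end{ass}

\begin{rem}\label{sym}
Conditions on the first block are void when $N'=N$. Suppose that, at $u_\pm$, both $SA$ and $SB$ are symmetric and no eigenvector of $A$ lies in $\ker B$. Then the inequality in (H2) holds by the theorem of Shizuta and Kawashima \cite{SK}. So does (H3). Indeed, $S_1A_{12}b^{-1}A_{21}$ is then nonnegative, and its kernel $\ker A_{21}$ contains no eigenvector of $A_{11}$, so the same theorem supplies $K_\pm$.
\end{rem}

Replacing $A$ by $A-\sigma$, we take $\sigma=0$ except when we discuss weak shocks. The linearized operator is
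\begin{equation}\label{L}
\begin{split}
Lv={}&B(\bu)v''-A(\bu)v'+2G(\bu)(\bu',v')\\
&+dB(\bu)[v]\bu''-dA(\bu)[v]\bu'+dG(\bu)[v](\bu',\bu'),
\end{split}
\end{equation}
and $L\bu'=0$. On $\pm x\ge0$ we write $v=\sum_jv_jr_j^\pm$, where $A(u_\pm)r_j^\pm=a_j^\pm r_j^\pm$. The index $j$ is \emph{incoming} on that side if $\pm a_j^\pm<0$, and \emph{outgoing} otherwise.

\begin{defn}\label{D}
The profile is \emph{spectrally stable} if the following hold.

(D1) If $\re\lambda\ge0$ and $\lambda\ne0$, then $Lv=\lambda v$ has no nonzero solution in $L^2$.

(D2) Suppose $Lv+\varphi\bu'=0$, where $\varphi$ is a constant, $v$ and $v'$ are bounded, and the limits $v(\pm\infty)$ exist and have no incoming components. Then $\varphi=0$ and $v$ is a multiple of $\bu'$.
\end{defn}

\begin{rem}
Condition (D2) says that, to first order, the incoming waves determine the speed, the outgoing waves and the profile up to translation. For Lax and undercompressive shocks it amounts to transversality together with the Lopatinski condition, that is, to a simple zero of the Evans function at the origin. See \cite{ZS}, and \cite{GMWZ} for nonconservative systems. We use (D2) only in the form stated.
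\end{rem}

\subsection{Stability theorems}

\begin{thm}\label{main}
Let $\bu$ be a spectrally stable profile satisfying Assumption \ref{H}. There are $\delta,C>0$ with the following property. If $E_0:=\|u_0-\bu\|_{H^3}\le\delta$, then \eqref{sys} has a unique global solution with data $u_0$ and $u-\bu\in C([0,\infty);H^3)$. Moreover, there is a $C^1$ function $\psi(t)$ such that $v(t,x):=u(t,x+\psi(t))-\bu(x)$ satisfies
\begin{equation}\label{est}
|\psi(0)|^2+\sup_{t\ge0}\|v(t)\|_{H^3}^2+\int_0^\infty\big(\|v_x\|_{H^2}^2+|v(t,0)|^2+|\psi'|^2\big)\,dt\le CE_0^2
\end{equation}
and
\begin{equation}\label{conv}
\|v(t)\|_{W^{2,\infty}}+|\psi'(t)|\to0\quad\text{as }t\to\infty.
\end{equation}
\end{thm}

\begin{rem}
1. No relation is assumed between $N$ and the number of incoming characteristics. For conservation laws, overcompressive profiles come in families with fixed endstates (see \cite{FL}), so (D2) fails. For nonconservative systems it can hold; see Example \ref{over}.

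2. The perturbation need not be integrable. We assert neither a rate in \eqref{conv} nor convergence of $\psi$.
\end{rem}

For weak shocks no spectral hypothesis is needed.

\begin{thm}\label{weak}
Let $a_p(u)$ be an eigenvalue of $A(u)$ that is genuinely nonlinear at $u_*\in\cU$. Suppose (H1)--(H3) hold with $\bu\equiv u_*$ and $\sigma=a_p(u_*)$. Then for all $u_-$ near $u_*$ and all small $\eps>0$ there is a Lax $p$-shock profile of amplitude $O(\eps)$, with left state $u_-$ and speed $a_p(u_-)-\eps$. It satisfies Assumption \ref{H} and is spectrally stable. Hence it is nonlinearly stable in the sense of Theorem \ref{main}.
\end{thm}

The existence of weak profiles is due to Sainsaulieu \cite{Sa} and Schecter \cite{Sc}. We repeat the construction only to obtain their asymptotics. Our last result shows that the simplicity required in (H2) cannot be omitted.

\begin{thm}\label{counter}
There is a $4\times4$ system \eqref{sys} with $B=I$ and $G=0$ that has a spectrally stable Lax profile with the following properties. The matrices $A(u_\pm)$ are diagonal, and Assumption \ref{H} holds except that one speed is triple. There are perturbations, arbitrarily small in the Schwartz topology, for which $\|u(t)\|_{L^\infty}\to\infty$.
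\end{thm}

\subsection{Overview of the proofs}

The proof of Theorem \ref{main} has four steps and uses no Green's function bounds.

The first step, in section \ref{sdamp}, bounds high derivatives by low ones. It adapts the damping estimates of \cite{Kaw,MaZ} to systems that need not be symmetric, using an effective velocity of the kind introduced by Kanel' \cite{Kan}.

The second step, in section \ref{slin}, is linear. Spectral stability bounds $v_t$ near the shock in terms of the data and the nonlinearity. At each fixed time, (D2) then bounds $v$ near the shock by the incoming waves at a large distance $R$. Here we use the conjugation lemma of \cite{MZ} and two devices from \cite{GMWZ}. The front is kept as an unknown and fixed by one extra condition, and its contribution to the interior equation is removed by a decaying corrector.

The third step replaces conservation form. We show that products of different characteristic components are square integrable in space and time. The tool is an interaction potential as in \cite{Gl,BB}, applied to energy densities in the manner of the bilinear virial identities of \cite{PV}. For the stabilizing effect of distinct speeds near a constant state, see also \cite{dRS}.

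The last step bounds the flux of incoming energy and closes the estimate. Energies of incoming waves are also used, for isentropic gas dynamics, in \cite{Or}.

Theorem \ref{weak} is proved in section \ref{sweak} by reduction to Burgers' equation, as was done for conservation laws in \cite{FS,PZ}. Section \ref{sex} contains applications and the proof of Theorem \ref{counter}.

\medskip
\noindent\textbf{Notation.} We write $\|\cdot\|$ for the norm of $L^2(\R)$ and $\tn{\cdot}$ for that of $L^2((0,T)\times\R)$. We set $e(x)=\operatorname{sech}\theta x$, with $\theta>0$ small and fixed. As explained in section \ref{sblock}, $\bu-u_\pm$ and its derivatives are $O(e)$ on $\pm x\ge0$.

\section{Damping of high derivatives}\label{sdamp}

The next lemma uses only (H1) and (H3), and $\bu$ is allowed to be constant.

\begin{lem}\label{damp}
Fix $C_0$. Suppose that $\tu(t,x)$ and $\varphi(t)$ satisfy $|\tu-\bu|+|\tu_x-\bu'|+|\tu_t|+|\varphi|\le\delta$. Let $w\in C_tH^1$, with $w\II\in L^2_tH^2$, be a possibly complex solution of
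\[
w_t+(A(\tu)-\varphi)w_x-B(\tu)w_{xx}=F+F_0,
\]
where
\[
|F_0|+|\partial_xF_0\I|\le C_0(e+\delta)(|w|+|w_x|).
\]
If $\delta$ is small, there is a quadratic form $\cE(w)\simeq\|w\|_{H^1}^2$, with coefficients depending only on $x$ and $\tu$, such that
\begin{equation}\label{dampest}
\frac{d}{dt}\cE(w)+c\big(\|w_x\|^2+\|w\II_{xx}\|^2\big)\le C\big(\|w\|^2+\|F\|^2+\|F\I_x\|^2\big).
\end{equation}
\end{lem}

\begin{proof}
\textbf{1. }All matrices are evaluated at $\tu$, and the energy identities are justified by Friedrichs mollifiers. Put
\[
\Gamma=A_{12}b^{-1},\qquad z=w\I_x+\Gamma w\II,\qquad \varrho=|w\II_x|+|w|+|F|+|F\I_x|.
\]
Differentiate the first block of the equation and add $\Gamma$ times the second. The terms $A_{12}w\II_{xx}$ cancel, leaving
\[
z_t+(A_{11}-\varphi)z_x+\Gamma A_{21}z=O\big((e+\delta)|z|+\varrho\big).
\]
Let $m(x)=\exp(\pm\kappa\int_0^xe)$. By (H1) the sign can be chosen so that $m'S_1(A_{11}-\varphi)\le-c\kappa em$. Then, with $c,C$ independent of $\kappa$,
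\begin{multline*}
\frac12\frac d{dt}\int m\langle S_1z,z\rangle\\
\le\int m\Big(-c\kappa e|z|^2-\re\langle S_1\Gamma A_{21}z,z\rangle+C(e+\delta)|z|^2+C\varrho|z|\Big).
\end{multline*}

\textbf{2. }Let $K(x)$ be smooth and skew, and equal to $K_\pm$ for $\pm x\ge1$. Since $w\I_t=-A_{11}z+O((e+\delta)|z|+\varrho)$, we have
\begin{align*}
-\frac12\frac d{dt}\re\int m\langle Kw\I_x,w\I\rangle
&=-\re\int m\langle Kw\I_x,w\I_t\rangle+\frac12\re\int\langle(mK)'w\I_t,w\I\rangle\\
&\le\int m\Big(-\re\langle KA_{11}z,z\rangle+C(e+\delta)|z|^2+C_\kappa\varrho(|z|+\varrho)\Big).
\end{align*}
By (H3), $\re(S_1\Gamma A_{21}+KA_{11})\ge c-C(e+\delta)$. Take $\kappa$ large and $\delta$ small. The sum $\cE_1$ of the two functionals then satisfies $\cE_1'+c\|w\I_x\|^2\le C\|\varrho\|^2$.

\textbf{3. }Since $\re(S_2b)>0$, integration by parts gives
\begin{align*}
\frac d{dt}\int\langle Sw,w\rangle+c\|w\II_x\|^2&\le C\|w\|\big(\|w\|_{H^1}+\|F\|\big),\\
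\frac d{dt}\int\langle S_2w\II_x,w\II_x\rangle+c\|w\II_{xx}\|^2&\le C\big(\|w\|_{H^1}^2+\|F\|^2\big).
\end{align*}
Add to $\cE_1$ a small multiple of the second functional, and then a large multiple of the first. Young's inequality gives \eqref{dampest}.
\end{proof}

\begin{cor}\label{hf}
If $\re\lambda\ge0$, $|\lambda|$ is large, and $(\lambda-L)w=f$ with $w\in H^1$ and $w\II\in H^2$, then $|\lambda|\,\|w\|\le C\|f\|_{H^1}$.
\end{cor}

\begin{proof}
Apply the lemma to $\exp(\lambda t)w$, with $\tu=\bu$ and with $F_0$ given by the last four terms of \eqref{L}. This bounds $\|w_x\|+\|w\II_{xx}\|$ by $C(\|w\|+\|f\|_{H^1})$. By the equation, $|\lambda|\,\|w\|$ has the same bound.
\end{proof}

\section{The linearized problem}\label{slin}

Fix $\chi\in C_c^\infty((-1,1);\R^N)$ with $\int\chi\cdot\bu'=1$. We study the following problem for a function $v$ and a scalar $\varphi$:
\begin{equation}\label{lin}
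(\lambda-L)v=f+\varphi\bu',\qquad\int\chi\cdot v=0.
\end{equation}

\subsection{Conjugation to block form}\label{sblock}

Since $A_{11}$ and $b$ are invertible, the equation in \eqref{lin} is equivalent to a first order system for $W=(v,v\II_x)$,
\begin{equation}\label{fo}
W'=\GG(x,\lambda)W+J(x)(f+\varphi\bu'),
\end{equation}
with $J$ bounded. The eigenvalues $\mu$ of the limits $\GG_\pm(\lambda)$ are the roots of
\begin{equation}\label{disp}
\det(\lambda+\mu A-\mu^2B)=0\quad\text{at }u_\pm .
\end{equation}
At $\lambda=0$ the kernel of $\GG_\pm$ consists of the vectors $(v,0)$. The other $N'$ eigenvalues are those of
\[
P=b^{-1}(A_{22}-A_{21}A_{11}^{-1}A_{12}),
\]
that is, the roots of $\det(A-\mu B)=0$. None is purely imaginary or zero, by (H2) and (H4). The derivative $q=(\bu\II)'$ solves $q'=(P(\bu)+O(|q|))q$ and tends to zero. It therefore decays exponentially, as claimed in the introduction.

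For small $\lambda$ put $\mu=\lambda\nu$. The equation $\det(1+\nu A-\lambda\nu^2B)=0$ has simple roots near $-1/a_j$. They give analytic eigenvectors $(r_j,0)+O(\lambda)$ of $\GG_\pm$, with eigenvalues
\[
\mu_j=-\lambda/a_j+\beta_j\lambda^2/a_j^3+O(\lambda^3).
\]
Here $\beta_j$ is the $j$th diagonal entry of $B$ in the basis $(r_j)$, and $\beta_j>0$ by (H2). Thus
\begin{equation}\label{slow}
-a_j\re\mu_j\ge c|\lambda|^2\qquad\text{for }\re\lambda\ge0,\ |\lambda|\text{ small}.
\end{equation}

The conjugation lemma (\cite{MZ}, Lemma 2.6) applies to matrices $\GG$ that converge exponentially. For $\lambda$ near $0$ it provides matrices $Y_\pm(x,\lambda)=I+O(e)$ on $\pm x\ge0$, smooth in $\lambda$ and with bounded inverses, such that $Y_\pm'=\GG Y_\pm-Y_\pm\GG_\pm$. Composing $Y_\pm$ with the block diagonalization of $\GG_\pm$ gives matrices $T_\pm(x,\lambda)$. We write
\begin{equation}\label{change}
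W=\varphi\,\mathcal R_\pm(x,\lambda)+T_\pm(x,\lambda)(h,W_s,W_u)\quad\text{on }\pm x\ge0 ,
\end{equation}
and \eqref{fo} becomes
\begin{equation}\label{block}
h_j'=\mu_jh_j+O(|f|),\quad W_s'=P_sW_s+O(|f|),\quad W_u'=P_uW_u+O(|f|).
\end{equation}
The flow of $P_s$ decays, and that of $P_u$ grows, at a uniform exponential rate as $|x|$ increases. The corrector $\mathcal R_\pm=O(e)$ is a solution of \eqref{fo} with $f=0$ and $\varphi=1$, continuous in $\lambda$. It is found by integrating the $s$ component from $0$ and the other components from $\pm\infty$.

Let $\mathbf w$ be the vector formed by $\varphi$ and the values of $(h,W_s,W_u)$ at $0\pm$. Let $\mathbf w_{\rm in}$ be the part of $\mathbf w$ formed by the $W_u$ and the incoming $h_j$.

\begin{lem}\label{trans}
Assume (D2). For small $\lambda$, solutions of \eqref{lin} satisfy
\[
|\mathbf w|\le C\big(|\mathbf w_{\rm in}|+\|f\|_{L^1(-1,1)}\big).
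\]
\end{lem}

\begin{proof}
Any vector $\mathbf w$ determines solutions of \eqref{fo} with $f=0$ on the two half-lines. Let $\mathcal T(\lambda)\mathbf w=(W(0+)-W(0-),\int\chi\cdot v)$, computed from these solutions. For a solution of \eqref{lin} we have $|\mathcal T(\lambda)\mathbf w|\le C\|f\|_{L^1(-1,1)}$.

If $\mathcal T(0)\mathbf w=0$ and $\mathbf w_{\rm in}=0$, the two pieces form a solution as in (D2). Then $\varphi=0$ and $v$ is a multiple of $\bu'$, which vanishes because $\int\chi\cdot v=0$. So $\mathbf w\mapsto(\mathcal T(0)\mathbf w,\mathbf w_{\rm in})$ is injective. The lemma follows by continuity in $\lambda$.
\end{proof}

\subsection{Control by the incoming waves}

Let $\omega$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $R\ge1$ put $\omega_\pm(x)=\omega(\pm x/R)$, and define
\begin{align*}
\mathcal X_R(v,\varphi)&=|\varphi|^2+\sup_{|x|\le R}|v|^2+\frac1R\int_{R\le|x|\le2R}|v|^2,\\
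\mathcal I_R(v)&=\sum_\pm\ \sum_{j\text{ incoming}}\int|(\omega_\pm^2)'|\,|v_j|^2 .
\end{align*}

\begin{prop}\label{steady}
Assume (D2). There is a constant $C$ such that, for all large $R$, solutions of \eqref{lin} with $\lambda=0$ satisfy
\[
\mathcal X_R(v,\varphi)\le C\big(\mathcal I_R(v)+R^{-1}\|v_x\|^2+R\|f\|^2_{L^2(-2R,2R)}\big).
\]
\end{prop}

\begin{proof}
Let $f_1=\|f\|_{L^1(-2R,2R)}$. Since $\mu_j=0$, we have $|h(x)-h(0\pm)|\le Cf_1$ for $0\le\pm x\le2R$. For the limiting matrix $T_\pm(\pm\infty,0)$, the quantities $h_j-v_j$, $W_s$ and $W_u$ are linear functions of $v\II_x$. Hence \eqref{change} gives, for $R\le|x|\le2R$ and $R$ large,
\begin{equation}\label{zone}
|h_j-v_j|+|W_s|+|W_u|\le C|v_x|+Ce(R)(|\mathbf w|+f_1).
\end{equation}
Choose points $x_\pm$ with $R\le\pm x_\pm\le2R$, and integrate the equations for $h$ and $W_u$ from $x_\pm$ toward $0$. By Lemma \ref{trans} and \eqref{zone}, after absorbing $Ce(R)|\mathbf w|$,
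\[
|\mathbf w|\le C\sum_\pm\Big(\sum_{j\text{ incoming}}|v_j(x_\pm)|+|v_x(x_\pm)|\Big)+Cf_1 .
\]
The same expression bounds $h$ and $W_u$ on $[-R,R]$. Integrating outward from $0$, we see that it bounds $W_s$ there too. For $R\le|x|\le2R$, \eqref{zone} gives $|v|\le C(|\mathbf w|+f_1+|v_x|)$.

Now square these bounds and average over $x_\pm$ against the probability densities $|(\omega_\pm^2)'|\le C/R$. Since $f_1^2\le4R\|f\|^2_{L^2(-2R,2R)}$, the result follows.
\end{proof}

\subsection{Estimate of the time derivative}

\begin{prop}\label{resolvent}
Assume (D1) and (D2). For $\re\lambda>0$ and $f\in H^1$, problem \eqref{lin} has a unique solution with $W\in H^1$. It is holomorphic in $\lambda$, and
\[
|\lambda|\,\|v\|_{L^2(-2R,2R)}\le C_R\|f\|_{H^1}.
\]
\end{prop}

\begin{proof}
\textbf{1. }By (H2), the matrices $\GG_\pm(\lambda)$ are hyperbolic on the connected set $\Omega=\{\re\lambda\ge0,\ \lambda\ne0\}$. As $\lambda\to+\infty$, the roots of \eqref{disp} behave like $-\lambda/\alpha$ and $\pm\sqrt{\lambda/\beta}$, where $\alpha$ and $\beta$ run over the eigenvalues of $A_{11}$ and $b$. By (H1), $\GG_+$ and $\GG_-$ therefore have the same number of stable eigenvalues on $\Omega$.

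An operator $\partial_x-\GG:H^1\to L^2$ with hyperbolic limits is Fredholm, and its index is the difference of these numbers \cite{Pa,San}. By (D1) it is invertible. So $w=(\lambda-L)^{-1}f$ is holomorphic and locally bounded on $\Omega$. As $(\lambda-L)\bu'=\lambda\bu'$, the unique solution of \eqref{lin} is
\[
v=w-\Big(\int\chi\cdot w\Big)\bu',\qquad\varphi=-\lambda\int\chi\cdot w .
\]
With Corollary \ref{hf}, this proves the estimate for $\lambda$ away from $0$.

\textbf{2. }For small $\lambda$, integrate $W_u$ and the incoming $h_j$ from infinity in \eqref{block}. By \eqref{slow} and the Cauchy--Schwarz inequality, they are bounded pointwise by $C\|f\|/|\lambda|$. Lemma \ref{trans} gives the same bound for $\mathbf w$. Integrating the other components outward from $0$, we obtain $\|v\|_{L^\infty}\le C\|f\|/|\lambda|$.
\end{proof}

\begin{cor}\label{vt}
Let $v\in C([0,T];H^3)\cap C^1([0,T];H^1)$ and $\varphi\in C([0,T])$ satisfy $v_t-Lv=f+\varphi\bu'$ and $\int\chi\cdot v=0$. Then, with $C_R$ independent of $T$,
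\[
\|v_t\|_{L^2((0,T)\times(-2R,2R))}\le C_R\big(\|v(0)\|_{H^3}+\|f\|_{L^2(0,T;H^1)}\big).
\]
\end{cor}

\begin{proof}
Subtracting $v(0)$ times a fixed cutoff in $t$, we may assume $v(0)=0$. Extend $v$ by $v(2T-t)$ on $[T,2T]$ and by zero afterward. Extend $\varphi$ by zero, and define $f$ for $t>T$ by the equation.

The Laplace transforms solve \eqref{lin}. So on $(-2R,2R)$ we have $\lambda\hat v=\mathcal M(\lambda)\hat f$, where $\mathcal M$ is bounded and holomorphic in $\re\lambda>0$. By the Paley--Wiener theorem, the part of $f$ supported in $t>T$ does not contribute to $v_t$ for $t<T$. Plancherel's theorem, applied to the other part, gives the result.
\end{proof}

\section{Nonlinear stability}\label{snl}

\subsection{The perturbation equations}

Local existence for \eqref{sys} is standard; see \cite{Kaw}, Chapter II. One iterates between the symmetric hyperbolic equation for $u\I$ and the parabolic equation for $u\II$. For small $u_0-\bu\in H^3$ this gives a unique solution with
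\[
u-\bu\in C([0,T];H^3)\cap C^1([0,T];H^1),\qquad u\II-\bu\II\in L^2(0,T;H^4),
\]
on a time interval of uniform length.

Define $\psi(t)$ by requiring that $v=u(t,\cdot+\psi)-\bu$ satisfy $\int\chi\cdot v=0$. By the implicit function theorem, $\psi$ is defined and $C^1$ while $v$ stays small, and $|\psi(0)|+\|v(0)\|_{H^3}\le CE_0$. With $\varphi=\psi'$ and $\tu=\bu+v$,
\begin{equation}\label{shifted}
\tu_t+(A(\tu)-\varphi)\tu_x=B(\tu)\tu_{xx}+G(\tu)(\tu_x,\tu_x).
\end{equation}
Pairing with $\chi$ gives $|\varphi|\le C\|v\|_{H^2(-1,1)}$. Set
\begin{gather*}
D(t)^2=\|v_x\|_{H^2}^2+|v(t,0)|^2,\qquad M^2=\sup_{[0,T]}\|v\|_{H^3}^2+\int_0^TD^2,\\
X^2=\int_0^T\mathcal X_R(v,\varphi),\qquad Y^2=\int_0^T\big(\|\sqrt e\,v\|_{H^2}^2+|\varphi|^2\big).
\end{gather*}
We assume that $M$ is small. Constants are independent of $T$, and also of $R$ unless they are written $C_R$. From $|v(x)|^2\le C(1+|x|)D^2$ we get
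\begin{equation}\label{local}
\|\sqrt e\,v\|_{H^3}+|\varphi|\le CD,\qquad\int_{|x|\ge R}e|v|^2\le CR^{-1}D^2,\qquad Y\le CM .
\end{equation}

We use \eqref{shifted} in two forms. The first is
\begin{equation}\label{near}
v_t-Lv=\cN+\varphi\bu',\qquad\|\cN\|_{L^2(0,T;H^1)}\le CM^2 .
\end{equation}
The bound holds because
\[
\cN=\varphi v_x-(A(\tu)-A(\bu))v_x+(B(\tu)-B(\bu))v_{xx}+G(\tu)(v_x,v_x)+\cN_1,
\]
where $\cN_1$ is at least quadratic in $(v,v_x)$ and has coefficients $O(e)$.

The second form is used on each half-line $\pm x\ge0$. For the rest of this section, $A$ and $B$ without arguments denote their values at $u_\pm$. Then
\begin{equation}\label{far}
v_t+Av_x-Bv_{xx}=n+n_1,\qquad|n_1|\le Ce\,(|v|+|v_x|+|v_{xx}|+|\varphi|),
\end{equation}
where
\[
n=\varphi v_x-dA(u_\pm)[v]v_x+\partial_x\big((B(\tu)-B(\bu))v_x\big)+O(|v|^2|v_x|+|v_x|^2).
\]
In particular, $|n|\le CM(|v_x|+|v_{xx}|)$.

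\subsection{Interaction of different families}

Let $Q^2=\sum_{j\ne k}v_j^2v_k^2$.

\begin{lem}\label{inter}
On each half-line, $v_jn_j=\partial_xJ_j+s_j$, where
\begin{equation}\label{Js}
|J_j|\le CM\big(v_j^2+|v_j||v_x|\big),\qquad\int_0^T\!\!\int|s_j|\le CM^3 .
\end{equation}
\end{lem}

\begin{proof}
\textbf{1. }The term $dA[v]v_x$ contributes constant multiples of $v_jv_k\partial_xv_l$. If $j\ne k$, such a term is bounded by $Q|v_x|$. If $j=k\ne l$, it equals $\partial_x(v_j^2v_l)-2v_jv_l\partial_xv_j$. If $j=k=l$, it equals $\partial_x(v_j^3/3)$. We also have $\varphi v_j\partial_xv_j=\partial_x(\varphi v_j^2/2)$, and we apply the product rule to the third term of $n$. This gives the decomposition, the bound on $J_j$, and
\[
|s_j|\le C\big(Q|v_x|+|v|^3|v_x|+|v||v_x|^2\big).
\]
As $\|v\|_{L^\infty}^2\le C\|v\|\|v_x\|$, it follows that
\begin{equation}\label{sj}
\int|s_j|\,dx\le C\big(\|Q\|D+MD^2\big).
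\end{equation}
It remains to prove that $\tn Q\le CM^2$.

\textbf{2. }Consider $x\ge0$; the other side is the same. By \eqref{far}, the density $\rho_j=v_j^2/2$ satisfies $\partial_t\rho_j+\partial_x\Phi_j=\Theta_j$, with
\begin{align*}
\Phi_j&=a_j\rho_j-v_j(Bv_x)_j-J_j=(a_j+O(M))\rho_j+O(|v_j||v_x|),\\
\Theta_j&=s_j-\partial_xv_j\,(Bv_x)_j+v_j(n_1)_j .
\end{align*}
By \eqref{local} and \eqref{sj},
\[
|\Phi_j(t,0)|+\int_0^\infty|\Theta_j|\le C(\|Q\|D+D^2).
\]
For $a_j>a_k$ define
\[
I_{jk}(t)=\iint_{0<x<x'}\rho_j(t,x)\rho_k(t,x')\,dx\,dx',
\]
so that $0\le I_{jk}\le CM^4$. Then
\begin{align*}
I_{jk}'&\le\int_0^\infty(\rho_j\Phi_k-\Phi_j\rho_k)+CM^2(\|Q\|D+D^2)\\
&\le-(a_j-a_k-CM)\int_0^\infty\rho_j\rho_k+CM\|Q\|D+CM^2D^2 .
\end{align*}
Here we used $\rho_j|v_k||v_x|\le CMQ|v_x|$, and the same bound with $j$ and $k$ exchanged. The speeds are distinct by (H2). Integrating in time and summing over the pairs and the two sides, we get $\tn Q^2\le CM^4+CM^2\tn Q$.
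\end{proof}

\subsection{Energy estimates}

The function $w=\omega_\pm v$ solves $w_t+Aw_x-Bw_{xx}=g$ on the whole line, where
\[
g=\omega_\pm(n+n_1)+\omega_\pm'Av-B(2\omega_\pm'v_x+\omega_\pm''v).
\]
We use the components $w_j$ as coordinates. Let $\Sigma(\xi)\ge0$ be a smooth, compactly supported, Hermitian matrix with
\[
\Sigma(0)=\diag(k_j),\qquad\Delta(\xi):=\re\big(\Sigma(\xi)(i\xi A+\xi^2B)\big)\ge0 .
\]
Since $|\Sigma(\xi)-\Sigma(0)|\le C|\xi|$, Plancherel's theorem gives, for $t\le T$,
\begin{multline}\label{energy}
\frac12\int\langle\Sigma\hat w(t),\hat w(t)\rangle\,d\xi+\int_0^t\!\!\int\langle\Delta\hat w,\hat w\rangle\,d\xi\\
\le C_\Sigma E_0^2+\sum_jk_j\int_0^t\!\!\int w_jg_j+C_\Sigma\tn{w_x}\,\tn g .
\end{multline}
For small $\xi$, let $l_j(\xi)$ be smooth left eigenvectors of $A-i\xi B$ with $l_j(0)w=w_j$. By (H2),
\begin{equation}\label{lj}
\re\big(l_j^*l_j(i\xi A+\xi^2B)\big)\ge c\xi^2\,l_j^*l_j .
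\end{equation}
We apply \eqref{energy} twice.

\begin{prop}\label{total}
For all $R\ge1$,
\[
M^2\le C\big(E_0^2+X^2+R^{-1}M^2+M^3\big).
\]
\end{prop}

\begin{proof}
\textbf{1. }Subtract the profile equation from \eqref{shifted}, differentiate twice, and apply Lemma \ref{damp} to $v_{xx}$. Outside the principal part, every term containing $v_{xx}$ or $v_{xxx}$ has a coefficient $O(e+M)$. In the first block $v_{xxx}$ does not occur, and the derivatives of these coefficients are also $O(e+M)$. We put all these terms into $F_0$. The remaining terms form $F$, and
\[
\|F\|_{H^1}\le C\big(\|v_x\|_{H^1}+\|\sqrt e\,v\|+|\varphi|\big).
\]
Integrating \eqref{dampest} and interpolating the intermediate derivatives, we obtain
\begin{equation}\label{high}
M^2\le C\Big(E_0^2+\sup_{[0,T]}\|v\|^2+\tn{v_x}^2+Y^2\Big).
\end{equation}

\textbf{2. }In this step the cutoffs $\omega_\pm$ are taken with $R=1$. Fix $\Xi\ge1$. Near $\xi=0$ take $\Sigma=\sum_jl_j^*l_j$. For $\xi\ne0$, (H2) gives a smooth positive definite solution of the Lyapunov equation $\Delta=I$. A partition of unity then yields an admissible $\Sigma$ with $\Sigma\ge c_\Xi$ and $\Delta\ge c_\Xi\xi^2$ for $|\xi|\le\Xi$.

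We have $\tn g\le C(Y+M^2)$ and $\tn{w_x}\le CM$. By Lemma \ref{inter}, $|\iint w_jg_j|\le C(Y^2+M^3)$. The frequencies $|\xi|>\Xi$ are estimated by one more derivative. Thus
\[
\sup_{[0,T]}\|w\|^2+\tn{w_x}^2\le C_\Xi(E_0^2+YM+M^3)+C\Xi^{-2}M^2 .
\]
The same norms of $(1-\omega_+-\omega_-)v$ are at most $C(E_0^2+Y^2)$. Indeed, on $[-2,2]$ the space-time $L^2$ norms of $v$, $v_x$ and $v_t$ are $O(Y)$. Insert these bounds in \eqref{high} and fix $\Xi$ large. This gives $M^2\le C(E_0^2+Y^2+M^3)$.

\textbf{3. }By interpolation and \eqref{local}, for any $\eta>0$ and any $R\ge1$,
\[
Y^2\le\eta M^2+C_\eta\tn{\sqrt e\,v}^2+X^2\le\eta M^2+C_\eta(X^2+R^{-1}M^2).
\]
Fix $\eta$ small to conclude.
\end{proof}

\begin{prop}\label{incoming}
For all $R\ge1$,
\[
\int_0^T\mathcal I_R(v)\,dt\le CE_0^2+C(M+R^{-1/2})(M^2+X^2).
\]
\end{prop}

\begin{proof}
Let $j$ be incoming. Take $\Sigma=\zeta\,l_j^*l_j$, where $\zeta(\xi)\ge0$ has small support and $\zeta(0)=1$. By \eqref{lj}, the left side of \eqref{energy} is nonnegative. Since $|\omega_\pm'|\le C/R$ and $|\omega_\pm''|\le C/R^2$,
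\[
\tn g\le CM^2+CR^{-1/2}(M+X),\qquad\tn{w_x}\le C(M+X).
\]
Now consider $\iint w_jg_j$. The term $\omega_\pm'Av$ contributes exactly
\[
\frac{a_j}2\iint(\omega_\pm^2)'v_j^2=-\frac{|a_j|}2\iint|(\omega_\pm^2)'|v_j^2 .
\]
By Lemma \ref{inter}, the term $\omega_\pm n$ contributes
\[
-\iint(\omega_\pm^2)'J_j+\iint\omega_\pm^2s_j=O\big(M(M^2+X^2)\big).
\]
The term $\omega_\pm n_1$ contributes $O(R^{-1/2}M^2)$, by \eqref{local}. The two viscous commutators contribute $O(R^{-1/2}XM+R^{-1}X^2)$. Sum over $j$ and over the two sides.
\end{proof}

\subsection{Closing the estimate}

\begin{proof}[Proof of Theorem \ref{main}]
At each time, \eqref{near} has the form \eqref{lin} with $\lambda=0$ and $f=\cN-v_t$. Apply Proposition \ref{steady} and integrate in time. By Corollary \ref{vt} and Proposition \ref{incoming},
\[
X^2\le C(M+R^{-1/2})(M^2+X^2)+C_R(E_0^2+M^4).
\]
By Proposition \ref{total}, $M^2+X^2$ satisfies an inequality of the same form. First fix $R$ large, and then $M_0$ small. We conclude that
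\[
M\le M_0\quad\Longrightarrow\quad M\le CE_0 .
\]
The quantity $M$ is continuous in $T$ and is $O(E_0)$ at $T=0$. So for small $E_0$ the solution and $\psi$ extend to all times, and \eqref{est} holds.

The function $\|v_x(t)\|^2$ is integrable. It is also Lipschitz, since $v_t$ is bounded in $H^1$, and hence it tends to zero. Interpolation with the $H^3$ bound gives $\|v\|_{W^{2,\infty}}\to0$. Then $\varphi\to0$ as well, which proves \eqref{conv}.
\end{proof}

\section{Spectral stability of weak shocks}\label{sweak}

\begin{proof}[Proof of Theorem \ref{weak}]
We may assume $a_p(u_*)=0$. Let $l$ and $r$ be the corresponding left and right eigenvectors, with $lr=1$ and $da_p(u_*)r=1$. Put $\beta=lB(u_*)r>0$ and $\sigma=a_p(u_-)-\eps$. Limits and the symbol $o(1)$ refer to $(u_-,\eps)\to(u_*,0)$. In $L$, $P$ and $\GG$, the matrix $A$ is replaced by $A-\sigma$.

\textbf{1. The hypotheses persist. }This is clear for (H1), (H3) and strict hyperbolicity. The inequality in (H2) holds at states near $u_*$ for small $\xi$ because $\beta_j>0$, and for intermediate $\xi$ by continuity. For large $\xi$, apply Lemma \ref{damp} about $u_*$, with $\tu$ constant, to a plane wave cut off on a long interval. It gives $\re\lambda\le-c$.

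\textbf{2. The profile. }The profile equation is a first order system for $(u,q)$, where $q=(u\II)'$, and $\{q=0\}$ consists of rest points. By (H2), at $(u,\sigma)=(u_*,0)$ the matrix $P$ has a simple eigenvalue $0$ and no other on the imaginary axis. Nearby, this eigenvalue is $(a_p(u)-\sigma)(\beta^{-1}+o(1))$. A center manifold therefore has coordinates $(u,\rho)$ in which the flow is
\[
u'=\rho\,\tilde r(u,\sigma,\rho),\qquad\rho'=\rho\,\tilde\mu(u,\sigma,\rho).
\]
Here $\tilde r(u_*,0,0)=r$, and $\tilde\mu(u,\sigma,0)$ is the eigenvalue just described. Put $u=u_-+\eps U$, $\rho=\eps^2\varrho$ and $s=\eps x$. Then
\[
\frac{dU}{ds}=\varrho\,(r+o(1)),\qquad\frac{d\varrho}{ds}=\varrho\Big(\frac{1+da_p(u_*)U}\beta+o(1)\Big).
\]
Divide this vector field by $\varrho$. The limiting field has the orbit $U=(V-1)r$, $\varrho=(V^2-1)/2\beta$, for $-1\le V\le1$. The orbit meets $\varrho=0$ transversally at both ends, so it persists. After a translation we obtain a profile such that, uniformly in $s$,
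\begin{equation}\label{asym}
\frac{a_p(\bu)-\sigma}\eps\to V(s),\qquad\frac{\bu'}{\eps^2}\to V'(s)\,r,\qquad|\bu'|\le C\eps^2\exp(-c|s|),
\end{equation}
where $V(s)=-\tanh(s/2\beta)$. It is a Lax $p$-shock and satisfies (H4).

\textbf{3. Reduction to small $\lambda$. }Suppose spectral stability fails along a sequence of these profiles. Subtracting a multiple of $\bu'$ from the offending solution, we find $(v,\varphi)\ne0$ and $\re\lambda\ge0$ with
\begin{equation}\label{bad}
(\lambda-L)v=\varphi\bu',\qquad l\,v(0)=0 .
\end{equation}
If $\lambda\ne0$, then $v$ decays and $v-\varphi\bu'/\lambda$ is an eigenfunction. If $\lambda=0$, then $v$ has outgoing limits.

Corollary \ref{hf} is uniform along the sequence, since Lemma \ref{damp} can be applied about $u_*$ with $\tu=\bu$. So $\lambda$ is bounded. Near a nonzero limit of $\lambda$, the matrix $\GG(x,\lambda)$ would be uniformly close to a constant hyperbolic matrix, which excludes an eigenfunction. Hence $\lambda\to0$.

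\textbf{4. Block form. }We have $\GG=\GG_0(\bu,\sigma,\lambda)+O(|\bu'|)$, where $\GG_0(u,\sigma,\lambda)$ is the matrix for the constant state $u$. For $j\ne p$, section \ref{sblock} gives eigenvalues $\mu_j$ and eigenvectors of $\GG_0$ that are smooth near $(u_*,0,0)$. Let $\ell_j$ be a smooth left null vector of $\lambda+\mu_j(A-\sigma)-\mu_j^2B$, equal at $\lambda=0$ to the $j$th left eigenvector of $A$. Then
\[
W\mapsto\ell_j\big((A-\sigma)v-Bv'-\mu_jBv\big)
\]
is a left eigenvector of $\GG_0$. At $\lambda=0$ its value on $(r_k,0)$ is $(a_j-\sigma)\delta_{jk}$. The common kernel of these $N-1$ functionals is therefore a smooth invariant complement. It splits into a hyperbolic block and a two-dimensional block, which at $(u_*,0,0)$ is a Jordan block with eigenvector $(r,0)$.

On the latter block use the coordinates $y_1=lv$ and $y_2=y_1\circ\GG_0$, which put it in companion form. Its eigenvalues are the two small roots of
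\[
\lambda+(a_p-\sigma)\mu-\beta_p\mu^2+O(\mu^3)=0 .
\]
So its trace $\tau$ and determinant $-\gamma$ satisfy
\[
\tau=(a_p-\sigma)(\beta^{-1}+o(1))+O(\lambda),\qquad\gamma=\lambda(\beta^{-1}+o(1)).
\]

Make this change of variables at $u=\bu(x)$. The resulting coupling terms, and the forcing by $\varphi$, have coefficients that are smooth functions of $(\bu,\bu',\sigma,\lambda)$ and vanish with $\bu'$. Each component $h_j$, $j\ne p$, tends to zero at the end where $j$ is incoming. By \eqref{slow} it can be integrated from that end without growth. Since $\|\bu'\|_{L^1}=O(\eps)$, these components and the hyperbolic ones are $O(\eps)(\|y\|_{L^\infty}+|\varphi|)$. We are left with
\begin{equation}\label{two}
y'=\begin{pmatrix}0&1\\\gamma&\tau\end{pmatrix}y+O(|\bu'|)\big(\|y\|_{L^\infty}+|\varphi|\big),\qquad y(\pm\infty)=0 .
\end{equation}
When $\lambda=0$, the limits vanish because $p$ is incoming on both sides.

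\textbf{5. The case $|\lambda|/\eps^2\to\infty$. }Apply \eqref{two} to the eigenfunction itself, for which $\varphi=0$. In the variable $|\lambda|^{1/2}x$, the vector $Z=(y_1,|\lambda|^{-1/2}y_2)$ satisfies
\[
Z'=\begin{pmatrix}0&1\\\lambda/(\beta|\lambda|)&0\end{pmatrix}Z+o(1)\|Z\|_{L^\infty}.
\]
The matrix is uniformly hyperbolic. So $Z=0$, a contradiction.

\textbf{6. The case $\lambda/\eps^2\to\Lambda$. }Let $Z=(y_1,y_2/\eps)$, normalized by $\|Z\|_{L^\infty}+|\varphi|=1$. On $\pm s\ge0$ we have
\[
\frac{dZ}{ds}=\mathbb B_\pm Z+O(\exp(-c|s|)),\qquad\mathbb B_\pm\to\begin{pmatrix}0&1\\\Lambda/\beta&\mp1/\beta\end{pmatrix},
\]
where $\mathbb B_\pm$ is the rescaled block at $u_\pm$. The two eigenvalues of $\mathbb B_+$ stay apart, and one has real part at most $-1/\beta+o(1)$. The other is $0$ if $\lambda=0$. If $\lambda\ne0$ it has positive real part: the determinant is negative for small $\lambda>0$, and (H2) forbids a crossing of the imaginary axis.

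Integrate the first eigencomponent from $0$ and the second from $+\infty$, and argue likewise for $s\le0$. This gives $|Z|\le C\exp(-c'|s|)$ uniformly. A subsequence therefore converges uniformly. By \eqref{asym}, the limit yields a nonzero pair $(y,\varphi)$, with $y$ scalar and exponentially decaying, such that
\[
\beta y''=Vy'+\Lambda y+V'(c_1y-c_2\varphi),\qquad y(0)=0 .
\]
The constants $c_1,c_2$ come from the derivatives of the coupling coefficients at $(u_*,0,0,0)$, so they do not depend on $\Lambda$.

To identify them, apply the same limit process to the exact solution $(\bu',\lambda)$ of the differential equation in \eqref{bad}. It shows that $(V',\Lambda)$ solves the limiting differential equation for every $\Lambda\ge0$. Since $\beta V'''=VV''+(V')^2$, we get $c_1=c_2=1$. Thus
\begin{equation}\label{burgers}
\Lambda y+(Vy)'-\beta y''=\varphi V' .
\end{equation}

Write $y=kV'+z'$, with $k$ constant and $z$ exponentially decaying. Integrating \eqref{burgers} over $\R$ gives $\varphi=\Lambda k$. It follows that $\Lambda z+Vz'-\beta z''=0$, and so
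\[
\re\Lambda\,\|z\|^2+\frac12\int|V'||z|^2+\beta\|z'\|^2=0 .
\]
Hence $z=0$. Now $y(0)=0$ forces $k=0$ and $\varphi=0$, a contradiction.
\end{proof}

\section{Applications and a counterexample}\label{sex}

\subsection{Examples}

\begin{ex}[Two-layer shallow water]
Let $h_k>0$, $u_k$ and $\nu_k>0$ be the depths, velocities and viscosities of two layers, and let $0<\alpha<1$ be their density ratio. The equations are
\[
\partial_th_k+\partial_x(h_ku_k)=0,\qquad
\partial_tu_k+u_k\partial_xu_k+(\Pi\,\partial_xh)_k=\frac{\nu_k}{h_k}\partial_x(h_k\partial_xu_k),
\]
for $k=1,2$, where $\Pi=g\left(\begin{smallmatrix}1&1\\\alpha&1\end{smallmatrix}\right)$ and $g$ is gravity.

Put $H=\diag(h_1,h_2)$ and $\mathsf R=\diag(\alpha,1)$, so that $\mathsf R\Pi$ is symmetric and positive definite. At a state of rest the speeds are the square roots, of both signs, of the eigenvalues of $H\Pi$. They are real, simple and nonzero. Conditions (H1) and (H3) hold with
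\[
S_1=\diag(\alpha\nu_1/h_1,\ \nu_2/h_2),\qquad S_2=I,\qquad K=0,
\]
since $S_1A_{12}b^{-1}A_{21}=\mathsf R\Pi$. The inequality in (H2) follows from \cite{SK}, with the symmetrizer $\diag(\mathsf R\Pi,\mathsf RH)$.

The fields attached to an eigenvector $\eta$ of $H\Pi$ are genuinely nonlinear exactly when
\[
\alpha\eta_1^3/h_1^2+\eta_2^3/h_2^2\ne0 .
\]
This always holds for the external mode, whose eigenvector is positive. By Theorem \ref{weak}, weak external bores near a state of rest are nonlinearly stable. So are weak internal bores, whenever the displayed condition holds.
\end{ex}

\begin{ex}[Self-organized hydrodynamics]
The model of Degond and Motsch \cite{DM}, with the viscosity used in \cite{BCPP} to define its shocks, is
\[
\rho_t+(\rho\cos\vartheta)_x=0,\qquad
\vartheta_t+c\cos\vartheta\,\vartheta_x-k\sin\vartheta\,\frac{\rho_x}\rho=\nu\Big(\vartheta_{xx}+\frac{2\rho_x\vartheta_x}\rho\Big),
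\]
with $k,\nu>0$. The speeds $a$ solve $(a-\cos\vartheta)(a-c\cos\vartheta)=k\sin^2\vartheta$. If $\sin\vartheta\ne0$, they are simple and different from $A_{11}=\cos\vartheta$, and Remark \ref{sym} applies with $S=\diag(k/\rho^2,1)$. So weak shocks of a genuinely nonlinear field near such a state are nonlinearly stable.
\end{ex}

\begin{ex}[Overcompressive and undercompressive shocks]\label{over}
For $\alpha\ne0,1$ consider
\[
u_t+uu_x=u_{xx},\qquad w_t+\alpha uw_x-wu_x=w_{xx},
\]
which has conservation form only if $\alpha=-1$. The profile $(V,0)$, with $V=-\tanh(x/2)$, satisfies Assumption \ref{H}. It is overcompressive if $\alpha>0$ and undercompressive if $\alpha<0$.

The linearized operator is diagonal. Its first entry is handled as in \eqref{burgers}. The second is $L_2w=w''-\alpha Vw'+V'w$, and $V'<0$. If $\alpha>0$, the solutions in Definition \ref{D} decay exponentially, and
\[
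\re\langle L_2w,w\rangle=-\|w'\|^2+\Big(1+\frac\alpha2\Big)\int V'|w|^2 .
\]
If $\alpha<0$, the weight $m=\exp(-\alpha\int_0^xV)$ decays exponentially, and $mL_2w=(mw')'+mV'w$; we pair this with $w$. In both cases $w=0$. So the profile is spectrally stable, and Theorem \ref{main} applies.
\end{ex}

\subsection{Instability with a multiple speed}

\begin{proof}[Proof of Theorem \ref{counter}]
\textbf{1. }Let $\mathcal P=\partial_t+2\partial_x-\partial_x^2$, and consider
\[
u_t+uu_x=u_{xx},\qquad\mathcal Pw_1=0,\qquad\mathcal Pw_2=w_2\,\partial_xw_1,\qquad\mathcal Pw_3=w_3\,\partial_xw_2 .
\]
The profile $(-\tanh(x/2),0,0,0)$ is a Lax shock. The linearized operator consists of the Burgers operator and three copies of $\partial_x^2-2\partial_x$. The latter has no $L^2$ eigenvalues, and its bounded null solutions are constants, which are incoming at $-\infty$. So the profile is spectrally stable.

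\textbf{2. }Put $y=(x-2t)/\sqrt{1+t}$, $\tau=\log(1+t)$ and $g(y)=\exp(-y^2/4)$. For any $\delta>0$ take $w_1=\delta(1+t)^{-1/2}g(y)$. The function
\[
w_2=(1+t)^{\kappa-1/2}\Phi(y),\qquad\Phi=\exp(-y^2/8)\Psi,
\]
solves its equation provided that
\[
-\Psi''+\Big(\frac{y^2}{16}-\frac14-\delta g'(y)\Big)\Psi=-\kappa\Psi .
\]
Since $g'$ is odd, the quadratic form of this operator vanishes at $\exp(-y^2/8)$. That function is not an eigenfunction, so the lowest eigenvalue $-\kappa$ is negative. We take for $\Psi$ an arbitrarily small positive multiple of the ground state, which is a Schwartz function.

\textbf{3. }Let $w_3$ have arbitrarily small positive Gaussian data. It remains positive, and satisfies
\[
\partial_\tau w_3=\partial_y^2w_3+\frac y2\,\partial_yw_3+\exp(\kappa\tau)\Phi'(y)\,w_3 .
\]
Choose a bounded interval on which $\Phi'\ge c>0$. Let $\zeta>0$ be the principal Dirichlet eigenfunction of $\partial_y^2+\frac y2\partial_y$ on it, with eigenvalue $-C$. By comparison, on that interval and for some $c'>0$,
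\[
w_3\ge c'\exp\Big(\frac c\kappa\big((1+t)^\kappa-1\big)-C\log(1+t)\Big)\zeta(y).
\]
The right side tends to infinity as $t\to\infty$.
\end{proof}

\end{document}
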